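\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal imaging inside a fluctuating scattering medium by intensity correlation of thermal light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An object in the middle of a scattering medium is the hardest case for correlation imaging, since illumination and detection are both blurred. We treat this case for a thick, fluctuating, forward-scattering medium. The second-order correlation recorded by two cameras is shown to determine the object exactly, in amplitude and phase, without knowledge of the scattering. We then find the exact exponential rate at which the number of photons needed to resolve a spatial frequency grows with the optical thickness, for every isotropic phase function and every depth. Thermal light attains this rate when the two cameras are suitably refocused. No scheme that sends at most one photon through each configuration of the medium has a smaller rate, even with entanglement, quantum memory and feedback. At mid-depth and low spatial frequency, the optimal focusing halves the blur of in-focus correlation imaging.
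\end{abstract}

\maketitle

Light that has been scattered many times no longer forms a sharp image, which limits optical imaging in tissue, turbid water and fog. Speckle correlations \cite{Bertolotti,Katz} and matrix methods \cite{Kang} can undo the damage, even in a moving medium \cite{Sunray}, if the medium acts as a single convolution over the region of interest. Methods that go beyond this need the medium to stay frozen while many fields are recorded \cite{Kang2,Newman}. The known precision limits likewise assume a given configuration of the scatterers \cite{Bouchet,Horodynski}. A thick suspension that surrounds the object and changes from frame to frame meets none of these conditions.

Ghost imaging is a natural tool here, because its reference beam bypasses the medium. With a bucket detector, however, the image is still blurred by scattering \cite{Garnier,Paniagua}. Gong, Zhang, Shen and Han \cite{Gong} placed a camera in each path and correlated corresponding pixels. They obtained good images when the scatterers lay on one side of the object and the poorest at mid-depth, and they suggested entangled light as a further improvement. Entangled pairs have recently been used in a similar geometry to select ballistic photons in weakly scattering media \cite{DErrico}. These works leave open whether the blur can be removed, and what the best possible method is. In this letter we answer both questions for paraxial monochromatic light. We give an exact inversion, Eq.~(\ref{inv}), and matching exponential bounds on the photon cost, Eq.~(\ref{main}). The work is entirely theoretical.

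The scheme is as follows. A thin object with complex transmission $t(x)$, $|t|\le1$, lies in the known plane $z=0$ of a medium that fills $-L_1\le z\le L_2$. We put $L=L_1+L_2$ and $T=|t|^2$, and $k_0$ is the wave number. Transverse variables are two-dimensional, and incoming and outgoing fields are referred to $z=0$ by free propagation. The source emits $M$ plane waves $a_\kappa e^{i\kappa\cdot x}$, with $\kappa$ on a lattice and independent circular Gaussian amplitudes, $\langle|a_\kappa|^2\rangle=1$. A bright copy goes to the reference camera. The test path is attenuated and contains a soft field stop, so that its incident field is
\begin{equation}
E(x)=\sqrt{\frac{n_0}{M}}\,\frac{e^{-x^2/4R^2}}{\sqrt{2\pi R^2}}\sum_\kappa a_\kappa e^{i\kappa\cdot x},
\end{equation}
with $n_0$ photons per frame on average. A photon-counting camera collects the transmitted light. As in correlation plenoptic imaging \cite{DiLena}, the two cameras may be focused on different planes, $z_r$ and $z_t$. The source and the medium are independent from frame to frame.

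We describe the medium by the standard Markov model of lossless small-angle scattering \cite{Ishimaru,Cheng}. Different layers are independent. On average, a layer $dz$ attenuates the field by $e^{-\mu dz/2}$ and multiplies $E(x)E^*(x')$ by
\begin{equation}
e^{-\mu[1-c(x-x')]dz},\qquad c(\rho)=\int g(\kappa)e^{i\kappa\cdot\rho}d\kappa .
\end{equation}
Here $\mu$ is the scattering coefficient and the phase function $g$ is an even probability density. For now both are unknown and may depend on $z$. All orders of scattering are included. It is convenient to use the ambiguity function
\begin{equation}
A_E(p,\rho)=\int E(x+\tfrac{\rho}{2})E^*(x-\tfrac{\rho}{2})e^{-ip\cdot x}dx .
\end{equation}
Free propagation over a distance $z$ turns it into $A_E(p,\rho-pz/k_0)$, and the object convolves it in $p$ with $A_t/(2\pi)^2$. Following the line $\rho+pz/k_0$ through the layers, we see that the front and back parts of the medium multiply its average by
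\begin{subequations}\label{chi}
\begin{eqnarray}
\chi_1(p,\rho)&=&e^{-\int_{-L_1}^{0}\mu[1-c(\rho+pz/k_0)]dz},\\
\chi_2(q,\rho)&=&e^{-\int_{0}^{L_2}\mu[1-c(\rho+qz/k_0)]dz}.
\end{eqnarray}
\end{subequations}
These factors are positive and even. We write $\chi_1\chi_2=e^{-\Phi(p,q,\rho)}$.

Let $X=\sum_je^{-iq\cdot x_j}$, summed over the test counts of one frame. Let $Z$ be the Fourier coefficient of the reference intensity at frequency $p$. We choose the focal planes so that
\begin{equation}
z_rp=z_tq=-k_0\rho .\label{focus}
\end{equation}
With cylindrical lenses $z_r$ and $z_t$ become arbitrary real symmetric matrices, so every $\rho$ is accessible when $p,q\ne0$. For a given frame the mean of $X$ is the outgoing ambiguity function at $(q,\rho)$, while
\begin{equation}
Z=\sum_\kappa a_{\kappa+p}a_\kappa^*e^{i(\kappa+p/2)\cdot\rho}.
\end{equation}
Let $M_p$ be the number of terms in this sum. The products $a_{\kappa'}a_\kappa^*$ are mutually uncorrelated and have unit variance. Each pair $(\kappa,\kappa+p)$ therefore contributes the same amount to the second-order correlation, and
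\begin{subequations}\label{corr}
\begin{equation}
\langle\Delta X\Delta Z^*\rangle=\frac{n_0M_p}{M}D_R(p,q,\rho),
\end{equation}
\begin{eqnarray}
D_R&=&\chi_2(q,\rho)\int\frac{d\delta}{(2\pi)^2}\,e^{-R^2\delta^2/2-\rho^2/8R^2}\nonumber\\
&&\times A_t(q-p-\delta,\rho)\,\chi_1(p+\delta,\rho).
\end{eqnarray}
\end{subequations}
If $t$ vanishes outside a disk of radius $r_0$, then $2\pi R^2D_R$ tends for a wide stop to
\begin{equation}
D(p,q,\rho)=\chi_1(p,\rho)\,A_t(q-p,\rho)\,\chi_2(q,\rho).\label{fact}
\end{equation}

Suppose first that both cameras are in focus, so that $\rho=0$ and $A_t(k,0)=\hat T(k)$. Then $D(0,k,0)$ is the spectrum of the conventional image and $D(-k,0,0)$ is that of the bucket ghost image. The spectrum of the correlation peak is $D(k,k,0)$, which never vanishes for $t\neq0$. The medium cancels from the combination
\begin{subequations}\label{inv}
\begin{eqnarray}
\hat T(k)^2&=&\frac{D(0,0,0)\,D(0,k,0)\,D(-k,0,0)}{D(k,k,0)},\\
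\arg\hat T(k)&=&\arg D(0,k,0).
\end{eqnarray}
\end{subequations}
This is an exact image at any depth and any optical thickness, for all $k$ within the bandwidth of the source. It needs no calibration and no isoplanatism, and it makes no use of the ballistic term. The cancellation is of the kind introduced in statistics by Kotlarski \cite{Kotlarski}.

The full function $D$ also determines the phase of $t$, up to a constant. Let two objects $t,t'$ of bounded support, in two media $\chi_j,\chi_j'$, give the same $D$. Fix $\rho$ and put $u_j=\ln(\chi_j/\chi_j')$. Then
\begin{equation}
A_{t'}(k,\rho)=e^{u_1(p)+u_2(p+k)}A_t(k,\rho).
\end{equation}
Unless both sides vanish identically, $A_t$ is analytic in $k$ and nonzero on a dense set. By continuity the exponent is independent of $p$ for every $k$. Subtracting the case $k=0$ gives $u_2(p+k)-u_2(p)=u_2(k)-u_2(0)$. Hence $u_2$ is affine and $A_{t'}=C(\rho)e^{b\cdot k}A_t$, with $C>0$ and $b$ real. If $b\ne0$, the boundedness of $A_{t'}$ forces $A_t$ to decay exponentially along the direction $b$. This is impossible, because a nonzero entire function $F$ of exponential type that is bounded on the real axis obeys $\int\bigl|\ln|F(u)|\bigr|\,du/(1+u^2)<\infty$ \cite{Koosis}. Thus $t'(x)t'^*(x')=C(x-x')t(x)t^*(x')$ almost everywhere. Since $C(0)=1$, we have $|t'|=|t|$, and since $C>0$, the phase of $t'/t$ is constant.

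What scattering does cost is photons. Take $p\ne0$, so that $\langle Z\rangle=0$ and $\langle|Z|^2\rangle=M_p$. In a given frame the number of counts is Poissonian, with mean at most $\Lambda=\int|E|^2dx$, so the mean of $|X|^2$ is at most $\Lambda+\Lambda^2$. The ratio $\Lambda/n_0$ is a convex combination of unit exponential variables, whence $\langle\Lambda^j\rangle\le j!\,n_0^j$. A quadratic polynomial in Gaussian variables satisfies $\langle|Z|^4\rangle^{1/2}\le9\langle|Z|^2\rangle$ \cite{Janson}. For $n_0\le1$, the Cauchy--Schwarz inequality gives $\langle|XZ|^2\rangle\le9(\sqrt2+\sqrt{24})M_pn_0\le57M_pn_0$. Averaging $MXZ^*/(n_0M_p)$ over $N/n_0$ frames thus yields an unbiased estimate of $D_R$ with
\begin{equation}
\mathrm{Var}\le\frac{57M^2}{M_pN},\label{var}
\end{equation}
where $N$ is the mean number of photons sent into the medium. The bound depends neither on the medium nor on $R$.

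From here on the slab is uniform, $g$ is isotropic, and $\tau=\mu L$. The object frequency $k$ is carried by every triple $(p,p+k,\rho)$, and the least attenuation is given by
\begin{equation}
\phi_*(k)=\frac1\tau\inf_{p,\rho}\Phi(p,p+k,\rho),\label{phi}
\end{equation}
which does not depend on $\mu$. Choosing $\rho=0$ with $p=0$ or $q=0$, and using $c(\rho)=\int g(\kappa)J_0(|\kappa||\rho|)d\kappa$ and $\int_0^uJ_0\ge0$, we find
\begin{equation}
\phi_*\le\min(L_1,L_2)/L\le1/2 .\label{half}
\end{equation}

We say that a scheme resolves $k\ne0$ if it tells apart the complementary gratings
\begin{equation}
t_+=\cos(k\cdot x/2),\qquad t_-=\sin(k\cdot x/2),
\end{equation}
for which $T_\pm=(1\pm\cos k\cdot x)/2$, with average error probability at most $1/10$. We allow every scheme made of finitely many steps, each of which sends at most one photon through a fresh configuration of the medium. The probe may be entangled with any memory, or superposed with the vacuum as in weak-field interferometry. Arbitrary quantum operations are allowed between the steps, and $\mu$ and $g$ may be known. Let $N_*(k)$ be the infimum, over all schemes that resolve $k$, of the mean number of photons sent, averaged over the two gratings.

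Our main result is the following. Fix $g$ and the geometry. For every $\epsilon>0$ there is $c_\epsilon>0$ such that, for all large $\tau$ and all $k\neq0$,
\begin{subequations}\label{main}
\begin{equation}
c_\epsilon\tau^{-20}e^{2\tau(\phi_*-2\epsilon)}\le N_*(k)\le C_0\,e^{2\tau\phi_*},
\end{equation}
where $C_0$ is an absolute constant. Consequently
\begin{equation}
\lim_{\tau\to\infty}\frac{\ln N_*(k)}{\tau}=2\phi_*(k).
\end{equation}
\end{subequations}
The upper bound is reached by the second-order correlation of thermal light. If $g$ is bounded and has bounded support, one may take $\epsilon=0$.

For the upper bound, choose $p$, $q=p+k$ and $\rho$ with $p,q\ne0$ and $\Phi\le\tau\phi_*+1$. This is possible because $\Phi$ is continuous. Use two plane waves that differ by $p$, and focus according to Eq.~(\ref{focus}). The gratings obey
\begin{equation}
t_\pm(x+\tfrac\rho2)\,t_\pm(x-\tfrac\rho2)=\tfrac12\left[\cos\tfrac{k\cdot\rho}{2}\pm\cos k\cdot x\right].\label{grat}
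\end{equation}
In Eq.~(\ref{corr}) the harmonic $k$ contributes $\pm\frac14e^{-\Phi-\rho^2/8R^2}$, and the other two are at most of order $e^{-R^2k^2/2}$. So $\pm D_R\ge e^{-\Phi}/5$ for large $R$. By Eq.~(\ref{var}) and Chebyshev's inequality, the sign of the real part of the estimate is wrong with probability at most $5700\,e^{2\Phi}/N$. This is below $1/20$ for $N=C_0e^{2\tau\phi_*}$. The probability that any frame contains two or more photons is at most $Nn_0$. For small $n_0$ such frames can be blocked at a negligible cost in error, and the scheme then belongs to the allowed class.

The same exponent suffices for a general object of radius $r_0$, if $\bar\kappa=\int|\kappa|g\,d\kappa$ is finite. Indeed $|\nabla_p\ln\chi_1|\le\tau\bar\kappa L/k_0$, $|A_t|\le\hat T(0)$ and $|\nabla_kA_t|\le r_0\hat T(0)$. Put $\ell=r_0+\tau\bar\kappa L/k_0$. Equation~(\ref{corr}) then gives
\begin{equation}
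\left|2\pi R^2e^{\rho^2/8R^2}D_R-D\right|\le\hat T(0)e^{-\Phi}\langle e^{\ell|\delta|}-1\rangle ,
\end{equation}
where $\delta$ is Gaussian with variance $R^{-2}$ per axis. Only $|\rho|\le2r_0$ matters. With $R$ of order $\ell/\Delta$, the correlation yields $e^{-\Phi}A_t(k,\rho)$ with rms error $\Delta\,\hat T(0)e^{-\Phi}$ from
\begin{equation}
N=O\!\left(\frac{M^2\ell^4}{M_p\hat T(0)^2\Delta^6}\,e^{2\Phi}\right)
\end{equation}
photons, for any $0<\Delta<1$. The prefactor is polynomial in $\tau$.

We prove the lower bound in three steps. The first is to write the averaged medium as a random displacement. Let the photon receive kicks $e^{i\kappa_j\cdot x}$ at depths $z_j$, drawn from a Poisson process of intensity $\mu g(\kappa)\,d\kappa\,dz$. Each kick multiplies the ambiguity function by $e^{i\kappa_j\cdot(\rho+pz_j/k_0)}$, and averaging reproduces Eq.~(\ref{chi}). The two descriptions define the same linear map on one-photon states, so they also agree for entangled probes. Referred to $z=0$, a kick changes the momentum by $\kappa$ and the position by $-z\kappa/k_0$. Let $W_1$ and $W_2$ be the total displacement operators in front of and behind the object. Then
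\begin{equation}
W_2\,t(x)\,W_1=W_2W_1\,t(x+y),
\end{equation}
with $y=-\sum_{z_j<0}z_j\kappa_j/k_0$. For each kick define
\begin{equation}
v=\Bigl(\kappa,\frac{z\kappa}{k_0}\Bigr),\qquad h=-\frac{\min(z,0)}{k_0}\,k\cdot\kappa .
\end{equation}
Up to a phase, $W_2W_1$ depends only on the four-vector $\sum_jv_j$. The grating is shifted in phase by $\theta=k\cdot y=\sum_jh_j$.

Call a kick regular if $|\kappa|\le K$ and $g(\kappa)\le K$. Choose $K$ so that irregular kicks have probability at most $\epsilon<1$. The number $n$ of regular kicks is Poissonian, with mean $s$ between $(1-\epsilon)\tau$ and $\tau$. Let $\nu$ be the law of one regular kick, let $v_0$ bound its $|v|$, and let $\xi$ and $\theta_0$ be the sums of $v$ and $h$ over the regular kicks. Put
\begin{equation}
\phi_K=\inf_\lambda\int[1-\cos(h+\lambda\cdot v)]\,d\nu .
\end{equation}
For $\lambda=(\rho,q)$ the argument of the cosine is $\kappa\cdot(\rho+pz/k_0)$ when $z<0$ and $\kappa\cdot(\rho+qz/k_0)$ when $z>0$, with $p=q-k$. Thus $\phi_K$ is Eq.~(\ref{phi}) for the truncated phase function, which is still isotropic, and
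\begin{equation}
s\phi_K\ge\tau(\phi_*-2\epsilon),\qquad\phi_K\le1/2 .\label{trunc}
\end{equation}
Below, $C$ denotes constants independent of $\tau$ and $k$. Call a passage typical if $n\ge8$ and $|\xi|\le3sv_0$. Since $\Pr(n>3s)\le e^{-s}$, an atypical passage has probability $P_a\le Cs^7e^{-s}$.

The second step shows that, in a typical passage, even exact knowledge of $\xi$ says almost nothing about $\theta_0$:
\begin{equation}
r\equiv\left|\langle e^{i\theta_0}\mid\xi,\,n\ge8\rangle\right|\le Cs^{10}e^{-s\phi_K}.\label{lemma}
\end{equation}
Let $f_0(\xi)$ be the density of $\xi$ on the event $n\ge8$, and let $f(\xi)$ be the same density weighted by $e^{i\theta_0}$. Then $r=|f|/f_0$. For a real four-vector $b$, define
\begin{equation}
F(b,\lambda)=\int e^{(b+i\lambda)\cdot v+ih}d\nu,\qquad Q(u)=\sum_{n\ge8}\frac{u^n}{n!}.
\end{equation}
Let $F_0$ be $F$ with $h=0$, and let $m(b)=F_0(b,0)=\int\cosh(b\cdot v)d\nu\ge1$. Summing over $n$ and inverting the Fourier transform gives
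\begin{equation}
e^{b\cdot\xi-s(m-1)}f(\xi)=\int\frac{d\lambda}{(2\pi)^4}\,e^{-i\lambda\cdot\xi-sm}Q(sF),\label{four}
\end{equation}
and likewise for $f_0$ and $F_0$. We choose $b$ so that $s\nabla m(b)=\xi$. The Hessian of $m$ is everywhere at least $\int vv^Td\nu>0$, and $\nabla m(0)=0$. Hence $b$ exists and lies in a fixed ball for all typical $\xi$.

To control the integral, consider four regular kicks whose depths span a range $d$. The map from the two outermost $\kappa$ to the sum of the four $v$ has Jacobian $(d/k_0)^2$. Given the depths, this sum therefore has a density below $C/d^2$. The range has probability density $12d^2(L-d)/L^4$, so the unconditional density of the sum is bounded, and it has bounded support. Now $F^4$ is the Fourier transform of a function dominated by $C$ times this density. Plancherel's theorem gives
\begin{equation}
\int|F|^8d\lambda\le C,\qquad\int|F_0|^8d\lambda\le C .
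\end{equation}
Taylor's formula with integral remainder gives $|Q(u)|\le|u|^8e^{\max(\mathrm{Re}\,u,0)}$. The symmetry $\kappa\to-\kappa$ gives
\begin{eqnarray}
m-\mathrm{Re}\,F&=&\int\cosh(b\cdot v)[1-\cos(h+\lambda\cdot v)]d\nu\nonumber\\
&\ge&\phi_K .\label{sym}
\end{eqnarray}
As $m-\phi_K>0$, the right side of Eq.~(\ref{four}) is at most $Cs^8e^{-s\phi_K}$ in modulus.

For $f_0$ we need a lower bound, and we split the integral at a small fixed $|\lambda|=\lambda_0$. Outside, the identity in Eq.~(\ref{sym}) gives $m-\mathrm{Re}\,F_0\ge\int(1-\cos\lambda\cdot v)d\nu$. This is bounded away from zero, because the sum of four $v$ has a density. The outer region is thus exponentially small in $s$. Inside, replacing $Q(u)$ by $e^u$ changes the integral by $O(s^7e^{-s})$, and the choice of $b$ gives
\begin{equation}
s(F_0-m)-i\lambda\cdot\xi=-\frac s2\lambda^T(\nabla^2m)\lambda+O(s|\lambda|^3).
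\end{equation}
The integral for $f_0$ is therefore $(2\pi s)^{-2}(\det\nabla^2m)^{-1/2}[1+o(1)]$, uniformly over the ball of $b$. Dividing the two estimates proves Eq.~(\ref{lemma}).

The third step converts Eq.~(\ref{lemma}) into a photon count. It uses two tools from quantum metrology, the classical simulation of a channel \cite{Demkowicz} and the accounting of overlaps per photon \cite{Massar}. Let $\mathcal T_\theta$ be the one-photon channel of the mask $\cos[(k\cdot x+\theta)/2]$, including absorption. By Eq.~(\ref{grat}) it is affine in $\cos\theta$ and $\sin\theta$. The two gratings act as $\mathcal T_\theta$ and $\mathcal T_{\theta+\pi}$. For a typical passage, let the record $\omega$ consist of $\xi$ and all irregular kicks. The record fixes $W_2W_1$ up to a phase, and $\langle e^{i\theta}|\omega\rangle=re^{i\vartheta}$ for some $\vartheta(\omega)$. Given $\omega$, the grating $t_\pm$ thus acts exactly as
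\begin{equation}
\frac{1\pm r}{2}\,\mathcal T_\vartheta+\frac{1\mp r}{2}\,\mathcal T_{\vartheta+\pi},
\end{equation}
followed by a displacement common to both. The object enters only through a coin of bias $\pm r$.

Now represent one step by an isometry $V_\pm$ whose environment keeps any absorbed photon. The environment also keeps $\omega$ and the coin in a typical passage, and the list of all kicks in an atypical one. A vacuum input leaves it in the state ``no kick, no absorption'', which reproduces the mean transmitted field $e^{-\tau/2}t$. The operator $V_+^\dagger V_-$ equals $1$ on the vacuum and does not mix the vacuum with one-photon states. On the latter, typical passages contribute their probability times the overlap $\sqrt{1-r^2}\ge1-r^2$ of the two coins. Atypical passages contribute an operator of norm at most $P_a$. Using $\phi_K\le1/2$, we obtain
\begin{equation}
\|V_+^\dagger V_--1\|\le2P_a+\sup r^2\le Cs^{20}e^{-2s\phi_K}\equiv\eta .
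\end{equation}
Purify the whole scheme, and let $\Psi_\pm$ be its global states for the two gratings. Initially they coincide, and operations between the steps preserve their overlap. Suppose a step sends a photon with probability $n_\pm$. It changes the overlap by at most $\eta\sqrt{n_+n_-}\le\eta(n_++n_-)/2$. At the end, therefore, $|\langle\Psi_+|\Psi_-\rangle|\ge1-\eta N$. By Helstrom's bound \cite{Helstrom}, an error probability of at most $1/10$ requires $|\langle\Psi_+|\Psi_-\rangle|\le3/5$. Hence $N\ge2/(5\eta)$. With Eq.~(\ref{trunc}) this completes the proof of Eq.~(\ref{main}).

The exponent can be evaluated in two limits. For fine details, $|k|\to\infty$, one of $|p|$ and $|q|$ is at least $|k|/2$. Since $c$ vanishes at infinity, its integral over that side of the object tends to zero uniformly in $\rho$. With Eq.~(\ref{half}) this gives
\begin{equation}
2\tau\phi_*\to2\mu\min(L_1,L_2).
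\end{equation}
Only the thinner side of the medium counts. The observation of Ref.~\cite{Gong}, that the faces are easy and the middle is hardest, is thus a law for the whole class of schemes.

For coarse details, assume that $\gamma=\mu\int\kappa^2g\,d\kappa/2k_0^2$ is finite. It is the mean square scattering angle per axis and unit length. The function $\Phi(p,p,\rho)$ is bounded away from zero outside any neighborhood of the origin, and $c$ is uniformly continuous. The minimizers of Eq.~(\ref{phi}) therefore tend to zero with $k$, and to leading order
\begin{equation}
\Phi=\frac\gamma2\int_{-L_1}^{L_2}\left|k_0\rho+pz+k\max(z,0)\right|^2dz .
\end{equation}
This is a linear least-squares problem. Its solution is $p=-\alpha k$ and $k_0\rho=-\zeta k$, with $\alpha=L_2^2(L_2+3L_1)/L^3$ and $\zeta=2L_1^2L_2^2/L^3$. The minimum and the focal planes are
\begin{subequations}\label{opt}
\begin{equation}
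\tau\phi_*\simeq\frac{\sigma_*^2k^2}{2},\qquad\sigma_*^2=\frac{\gamma L_1^3L_2^3}{3L^3},
\end{equation}
\begin{equation}
z_r=-\frac{2L_1^2}{3L_1+L_2},\qquad z_t=\frac{2L_2^2}{L_1+3L_2}.
\end{equation}
\end{subequations}
One setting of two ordinary lenses serves all these frequencies, and each pair of pixels is assigned to the point $\alpha x_r+(1-\alpha)x_t$. The width $\sigma_*$ coincides with the uncertainty of the most likely path in proton radiography \cite{Williams}, where the positions and directions of classical particles are tracked. A one-sided version of this minimization gives the best conjugation plane in adaptive optics \cite{Osnabrugge}. Here the width is attained by waves, with no measurement of direction.

In-focus methods have $\rho=0$. They include the equal-pixel correlation of Ref.~\cite{Gong} and its refinement by pixel reassignment \cite{Sheppard}. Minimizing over $p$ alone shows that each of their Fourier components is attenuated at least by $e^{-\sigma_0^2k^2/2}$, where
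\begin{equation}
\sigma_0^2=\frac{\gamma L_1^3L_2^3}{3(L_1^3+L_2^3)}=\frac{L^3}{L_1^3+L_2^3}\,\sigma_*^2 .
\end{equation}
The bucket ghost image and the conventional image have $\sigma^2=\gamma L_1^3/3$ and $\gamma L_2^3/3$. The gain is largest at mid-depth, where the cameras should be focused on $z=\mp L/4$. There $\sigma^2/\gamma L^3$ is $1/24$ for the bucket and conventional images, $1/48$ for in-focus correlation and $1/192$ at the optimum. Within this regime, a detail attenuated by $10^{-8}$ in focus is attenuated by only $10^{-2}$ after refocusing.

The refocused correlation measures $A_t(k,-\zeta k/k_0)$, the spectrum of the Fresnel pattern at a distance $\zeta$ behind the object. This differs from $\hat T(k)$ by at most $2\|t\|_2\,\|t(\cdot+\rho/2)-t\|_2$. At mid-depth $|\rho|=\sqrt{6\Phi}/(k_0\sqrt{\gamma L})$, which is a few speckle grains. For objects with larger features the result is thus a direct image. Its Fourier phases need no calibration. Its moduli need only the number $\gamma$, which follows from $D(k,k,0)/D(0,0,0)\simeq e^{-\gamma k^2(L_1^3+L_2^3)/6}$.

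The scope of these results should be kept in mind. Equation~(\ref{inv}) is exact, but it does not itself attain the optimal cost. Equation~(\ref{main}) fixes the exponent and not the prefactor, so it does not exclude a useful gain from entanglement at moderate $\tau$ \cite{DErrico}. Bright classical light does not help a correlation that is linear in the test counts. When photons share a configuration, such a statistic keeps its mean and, by the law of total variance, can only become noisier. The lower bound does not cover methods that use many photons per configuration nonlinearly, such as wavefront shaping, nor does it cover time gating. Backscattering and large angles lie outside the model.

In conclusion, the second-order correlation of thermal light determines an object at any depth in an unknown, fluctuating, forward-scattering medium. The number of photons needed to resolve a spatial frequency $k$ is $\exp[2\tau\phi_*(k)+o(\tau)]$. Two refocused cameras reach this exponent, and single-photon probes cannot lower it by entanglement or feedback. The required change to an existing two-camera ghost imaging system is a shift of its focal planes and a different summation of the pixel pairs.

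\begin{thebibliography}{99}
\bibitem{Bertolotti} J. Bertolotti \emph{et al.}, Nature \textbf{491}, 232 (2012).
\bibitem{Katz} O. Katz, P. Heidmann, M. Fink, and S. Gigan, Nat. Photonics \textbf{8}, 784 (2014).
\bibitem{Kang} S. Kang \emph{et al.}, Nat. Commun. \textbf{8}, 2157 (2017).
\bibitem{Sunray} E. Sunray, G. Weinberg, B. Laufer, and O. Katz, ``Matrix-based imaging through dynamic scattering,'' Nat. Commun. \textbf{16} (2025).
\bibitem{Kang2} S. Kang \emph{et al.}, Nat. Commun. \textbf{14}, 6871 (2023).
\bibitem{Newman} J. A. Newman, Q. Luo, and K. J. Webb, Phys. Rev. Lett. \textbf{116}, 073902 (2016).
\bibitem{Bouchet} D. Bouchet, S. Rotter, and A. P. Mosk, Nat. Phys. \textbf{17}, 564 (2021).
\bibitem{Horodynski} M. Horodynski, D. Bouchet, M. K\"uhmayer, and S. Rotter, Phys. Rev. Lett. \textbf{127}, 233201 (2021).
\bibitem{Garnier} J. Garnier, Inverse Probl. Imaging \textbf{10}, 409 (2016).
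\bibitem{Paniagua} A. M. Paniagua-Diaz \emph{et al.}, Optica \textbf{6}, 460 (2019).
\bibitem{Gong} W. Gong, P. Zhang, X. Shen, and S. Han, arXiv:0908.0185 (2009).
\bibitem{DErrico} A. D'Errico \emph{et al.}, arXiv:2605.28998 (2026).
\bibitem{DiLena} F. Di Lena \emph{et al.}, Opt. Express \textbf{28}, 35857 (2020).
\bibitem{Ishimaru} A. Ishimaru, \emph{Wave Propagation and Scattering in Random Media} (Academic, New York, 1978), Chap. 20.
\bibitem{Cheng} C.-C. Cheng and M. G. Raymer, Phys. Rev. A \textbf{62}, 023811 (2000).
\bibitem{Kotlarski} I. Kotlarski, Pacific J. Math. \textbf{20}, 69 (1967).
\bibitem{Koosis} P. Koosis, \emph{The Logarithmic Integral I} (Cambridge University Press, 1988), Chap. III.
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap. 5.
\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Ko\l{}ody\'nski, and M. Gu\c{t}\u{a}, Nat. Commun. \textbf{3}, 1063 (2012).
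\bibitem{Massar} S. Massar, G. Mitchison, and S. Pironio, Phys. Rev. A \textbf{64}, 062303 (2001).
\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic, New York, 1976).
\bibitem{Williams} D. C. Williams, Phys. Med. Biol. \textbf{49}, 2899 (2004).
\bibitem{Osnabrugge} G. Osnabrugge, R. Horstmeyer, I. N. Papadopoulos, B. Judkewitz, and I. M. Vellekoop, Optica \textbf{4}, 886 (2017).
\bibitem{Sheppard} C. J. R. Sheppard, Optik \textbf{80}, 53 (1988).
\end{thebibliography}

\end{document}
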